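# Exact vertex dynamics and perfect field driven ordering in finite square spin ices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study an open edged square artificial spin ice in a rotating field of constant strength, without a mean field approximation. When only islands that share a vertex interact, we solve the dynamics of a $2n\times2n$ array for every field strength. Throughout the nontrivial field range, the final fraction of type 1 vertices among the $N$ vertices is $1-\sqrt{2N-1}/N$. It rises with array size, whereas the mean field prediction falls. We then keep the full dipolar interaction and take an odd number, at least 101, of rows and of columns. In an explicit field window we prove that the same protocol ends in a single ground state domain without any defect. This holds for every order of spin flips and survives weak disorder.

*Introduction.*— Square artificial spin ice is an array of single domain magnetic islands whose moments act as Ising spins [1]. Its ground state is a tiling of type 1 vertices. Large ordered domains can form thermally during growth [2], but the finished islands respond only to applied fields, and standard demagnetization leaves short range order [1,3].

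Budrikis, Politi and Stamps [4] described the response to a rotating field in terms of reactions among vertices. Their mean field equations give a final type 1 fraction $n_1$ that falls logarithmically with array size. Their dipolar simulations of 400 islands reach about 90%. Later work traced the best ordering to a regular invasion from the edges, and examined disorder and random field sequences [5–7].

The main analytical result so far is negative. With Gaussian switching fields, pinned and loose islands block the ground state of a large array at any fixed field amplitude [8]. The experiments in that work reached 50%. Stepwise domain growth has since been achieved in pinwheel ice by addressing the two sublattices in turn [9], and boundaries have been used to speed up ordering in colloidal ice [10]. We know of no proof that a uniform field can order a large square ice perfectly.

In this Letter we give such a proof for the dipolar model of Ref. [4]. We first solve the short range dynamics exactly, which reverses the mean field size dependence and exposes a parity obstruction. We then remove the obstruction and control the long range fields. The vertex processes and the invasion picture come from Refs. [4,5]. No simulations are used.

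*Model.*— Island $p=(i,j)$ lies in column $1\le i\le P$ and row $1\le j\le Q$. Its moment is $s_p\hat e_p$, where $s_p=\pm1$, $\hat e_p=(1,\epsilon_p)/\sqrt2$ and $\epsilon_p=(-1)^{i+j}$. This is the open edge geometry.

Four islands meet at each interior point $(i+\frac12,j+\frac12)$ with $i+j$ even. Vertex types ① and ② have two spins in and two out, the inward spins being collinear in ① and perpendicular in ②. Type ③ has three in or three out, and ④ has four. On the boundary an island ends in a free tip or meets one other island. Such an edge pair is *charged* if both spins point in or both point out, and *neutral* otherwise.

Islands separated by $(a,b)$, with $r^2=a^2+b^2$, have dipolar energy $-C_{pq}s_ps_q$, where $C=G+\epsilon_pD$ and

$$
(G,D)=\begin{cases}\left(\dfrac1{2r^3},\ \dfrac{3ab}{r^5}\right),& a+b\text{ even},\\[2mm] \left(\dfrac{3(a^2-b^2)}{2r^5},\ 0\right),& a+b\text{ odd}.\end{cases}\tag{1}
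$$

We set $G=D=0$ at $r=0$. An island can flip when

$$
-s_p\vec H\cdot\hat e_p>h_{c,p}+f_p,\qquad f_p=s_p\sum_qC_{pq}s_q .\tag{2}
$$

The nominal switching field is $h_c\ge10$; Ref. [4] uses $h_c=10$.

Initially all $s_p=1$. The field $\vec H=h(\cos\theta,\sin\theta)$ rotates anticlockwise from $\theta=0$. The rotation is quasistatic: each step changes $\vec H$ by at most 0.01, and the steps include the four island directions. After each step, unstable islands flip one at a time, in any order, until none remains. This terminates because every flip lowers the total energy.

A *sweep* is the approach of the field to one island direction. The component $x$ along that direction grows until its *peak*, $x=h$. If $x>h_c-\alpha$, the transverse component is smaller than $h_c-\beta$ provided that

$$
(h_c-\alpha)^2+(h_c-\beta)^2\ge h^2 .\tag{3}
$$

Each use of Eq. (3) below can be checked at $h_c=10$, and improves as $h_c$ grows at fixed $h-h_c$.

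*Short range vertex dynamics.*— We first keep only the couplings between islands that meet: $J_1=3/2$ for perpendicular islands and $J_2=1/\sqrt2$ for collinear ones. This is the approximation behind the reaction rates of Ref. [4]. Put $\Delta=J_1-J_2\approx0.793$ and $\delta=h-h_c$.

**Result 1.** *Let $P=Q=2n\ge4$ and $h_{c,p}=h_c$, so that there are $N=n^2+(n-1)^2$ four-island vertices. If $-\Delta<\delta\le\Delta$, then after at most $n/2$ turns, and from then on,*

$$
n_1=\frac{2(n-1)^2}{N}=1-\frac{\sqrt{2N-1}}{N}.\tag{4}
$$

*For every other $h$, $n_1=0$ at all times.*

Each end of an island adds one term to $f$. A type 1 vertex adds $2J_1-J_2$ and a type 2 vertex adds $J_2$. A type 3 vertex adds $J_2-2J_1$, $-J_2$ or $2J_1+J_2$, according as the flip would make it type 1, 2 or 4. A charged pair, a neutral pair and a tip add $-J_1$, $J_1$ and 0. This gives the following values.

| Process | $f$ |
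|---|---|
| annihilation, ③③→①①, ①②, ②② | $2J_2-4J_1,\ -2J_1,\ -2J_2$ |
| turn, ③②→①③ | $-2\Delta$ |
| nucleation at a charged pair, ②→③ | $-\Delta$ |
| straight step, ③②→②③; exchange, ③①→①③ | $0$ |
| nucleation at a tip, ②→③ | $J_2<\Delta$ |
| expulsion at a neutral pair, ③→② | $\Delta$ |

The following all have $f\ge\Delta$: the process ②②→③③, nucleation at a neutral pair, creation of ④, and any flip that reduces the number of ①.

For $\delta\le-\Delta$ the initial state is stable. For $\delta>\Delta$, each sweep reverses every straight line of islands along its axis, while the other sublattice is aligned with the field. One sublattice is then always uniform, so no ① appears.

In the two remaining ranges we follow the swept sublattice, and check afterwards that the other one is inert.

Suppose $-\Delta<\delta\le0$. The charged pairs lie on the left and right edges. The first sweep flips islands $(1,j)$ for $j=2,4,\dots,2n-2$ and islands $(2n,j)$ for $j=3,5,\dots,2n-1$. This creates $2(n-1)$ type 3 vertices and makes all pairs neutral.

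Each row is a zigzag chain, and the only move with $f<0$ is the turn that flips the next island of the row. Successive islands belong to alternate sublattices, so both fronts advance by two columns per turn of the field. After $n-1$ moves they meet on the middle line. There they annihilate in pairs by ③③→①②. For odd $n$ two ③ survive at the ends of that line, with no move of negative $f$. Each move has left one ①, giving $2(n-1)^2$ in total.

Now suppose $0<\delta\le\Delta$. A ③ now turns and then runs straight until the next vertex is a ① or a neutral pair. Use vertex coordinates $(u,v)$, centered on the array, along the directions $\theta=-\pi/4$ and $\pi/4$. The vertices fill $|u|+|v|\le n-1$, and the sweeps point along $-u,-v,+u,+v$ in turn. Define $\Sigma_m$ by three properties:

- Vertices with $v\neq0$ and $|u|+|v|>m$ are ①.
- The vertices $(v-m,v)$, $1\le v\le m$, are ③ with both $u$ islands pointing in. Their images under inversion are ③ with both pointing out.
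- All other vertices are ② and all pairs are neutral. The $v$ islands within $|u|+|v|\le m$ point along $+v$.

The first sweep produces $\Sigma_{n-1}$. Starting from $\Sigma_m$, the $-v$ sweep makes every ③ turn and leave a ①. The two on the line $u=0$ annihilate. The others cross to the opposite side of the shell $|u|+|v|=m$ and stop.

In the $+u$ sweep they turn again, completing the $4m-2$ type 1 vertices of that shell. Each stops one site before the ① left in its line by the preceding sweep. The result is $\Sigma_{m-1}$ rotated by $\pi$.

By induction, after $2n-2$ sweeps every vertex off the line $v=0$ is ①, and these number $N-(2n-1)=2(n-1)^2$. If $\delta>J_2$, the line $v=0$ is also reversed from its tips in every $u$ sweep. Its vertices return to ②, so nothing else changes.

It remains to check the transverse sublattice. In the first sweep it is aligned with the field. Every later sweep begins with a flip at $x>h_c-2\Delta$. By Eq. (3), the transverse field is then below $h_c-3$, and it is below $h_c-4.6$ once $x>h_c$. The only process it could drive is therefore ③③→①①, while $x\le h_c$. That requires two adjacent ③ which have both just turned. All such vertices have the same parity of $u+v$, so none are adjacent. This proves Result 1.

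Equation (4) covers $h=h_c=10$, where Ref. [4] found its decreasing mean field curve. For 400 islands it gives $162/181\approx89.5\%$, close to the best dipolar value reported there.

In the low field solution, the left front reverses even rows and the right front reverses odd rows. The two fronts thus carry opposite ground states and must leave a wall. If $P$ is odd, they carry the same one.

*Long range dipolar fields.*— From now on all couplings in Eq. (1) are kept.

**Result 2.** *Let $P,Q\ge101$ be odd, and suppose that*

$$
|h_{c,p}-h_c|\le0.03,\qquad 0.42\le h_c-h\le0.52 .\tag{5}
$$

*For every order of flips, the array reaches the state $s^*_{ij}=(-1)^{j+1}$ within $P/4+Q/2$ turns and remains there. In this state $n_1=1$.*

For example, one may take $h_c=10$ and $h=9.5$. By Eq. (5), an island with $f\ge-0.39$ cannot flip at any angle. We call it *safe*.

The distant couplings are too large to be bounded in absolute value, so the proof uses their signs. This section collects the estimates. All decimals are values of the explicit series given.

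*(a) Lines.* For $a\ge1$, Poisson summation gives

$$
\begin{aligned}
\sum_{b\equiv a}G(a,b)&=\tfrac12\sum_{m\in\mathbb Z}(-1)^{ma}F_1(\pi|m|),\\
\sum_{b\not\equiv a}G(a,b)&=\tfrac12\sum_{m\in\mathbb Z}(-1)^{m(a+1)}F_2(\pi|m|).
\end{aligned}\tag{6}
$$

Congruences are modulo 2. In terms of modified Bessel functions, $F_1(k)=kK_1(ka)/a$ and $F_2(k)=F_1(k)+2k^2K_0(ka)$, with $F_1(0)=F_2(0)=a^{-2}$.

The sums over even and odd $b$ are 1.274 and 0.399 for $a=1$, and 0.127 and 0.105 for $a=2$. For larger $a$ the $m=0$ term dominates, and both lie between 0 and 0.06. On the left of Eq. (6), the first sum has positive terms. The second has positive terms for $|b|<a$ and negative terms beyond. Hence:

**(G)** For $a\ne0$, the sum of $G$ over the even $b$, or over the odd $b$, in any interval containing 0 is nonnegative.

The row sums $R_b=\sum_aG(a,b)$, $b\ge1$, are the difference of the two sums in Eq. (6), evaluated at distance $b$. They have sign $(-1)^b$ and decay exponentially:

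$$R_1=-0.8748,\qquad R_2=0.0211,\qquad R_3=-0.0007 .$$

Also $R_0=\frac{11}4\zeta(3)$. The half rows $\nu_b=\sum_{a\ge0}G(a,b)=\frac12[R_b+G(0,b)]$ have sign $(-1)^b$ too. Their values are

$$\nu_0,\dots,\nu_3=1.6528,\ -1.1874,\ 0.0418,\ -0.0281,$$

and their sum over even $b>0$ is 0.0481.

Next let $d_b=\sum_{a>0}D(a,b)$. Direct summation with Euler–Maclaurin tails gives

$$d_1,\dots,d_5=0.5653,\ 0.0858,\ 0.0596,\ 0.0291,\ 0.0204 .$$

The totals over even and odd $b>0$ are 0.1636 and 0.6868. Since $D$ is odd in $a$ and in $b$, only part of one quadrant survives cancellation in a rectangle. Hence:

**(D)** Let $p$ have $B$ rows on its shorter side. The sum of $D$ over consecutive columns, and over all rows with $b$ of one parity, is bounded in modulus by $\sum_{b>B}d_b$, taken over that parity.

Finally, let $\mathcal N(a)$ bound the total modulus of the negative couplings $C$ in a column at distance $a$, for either parity of $b$. We can take

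$$
\mathcal N(1)=0.367,\quad\mathcal N(2)=0.056,\quad\mathcal N(3)=0.033,\quad \mathcal N(a)=\frac{0.28}{a^2}+\frac{0.53}{a^3}\le0.026\ \ (a\ge4).\tag{7}
$$

The last follows by bounding each negative lobe of the summand by half its integral plus its peak. Of $\mathcal N(1)$, the side-by-side parallel neighbor supplies more than 0.353.

*(b) The ordered state.* Put $\Gamma_{pq}=s_p^*s_q^*C_{pq}=(-1)^bC_{pq}$, which is symmetric under $a\leftrightarrow b$, and put $f_p^*=\sum_q\Gamma_{pq}$. We claim that

$$
5.01\le f^*\le5.21\ \text{(interior)},\qquad f^*\ge3.86\ \text{(edges)},\qquad f^*\ge2\ \text{(corners)}.\tag{8}
$$

On the infinite lattice $f^*=\sum_b(-1)^bR_b=5.0989$. To obtain an interior value, we subtract four half planes and add back four quadrants. These have the forms

$$
\eta(A)=\sum_{b>A}(-1)^bR_b,\qquad\kappa^\pm(A,B)=\sum_{a>A,\,b>B}(-1)^b(G\pm D),
$$

with $A,B\ge1$. Here $\eta(1)=0.022$, and $0<\eta(A)<0.001$ for $A\ge2$.

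We sum $\kappa^\pm$ along diagonals of fixed $e=a-b$, on which $(-1)^b$ alternates. For even $e$,

$$G+D=\frac2{r^3}-\frac{3e^2}{2r^5},\qquad G-D=\frac{3e^2}{2r^5}-\frac1{r^3}.$$

Each is a difference of two nonnegative decreasing terms no larger than $2/r^3$. For odd $e$, $|G|$ itself decreases along the diagonal and is below $2/r^3$. Therefore $|\kappa^\pm|\le Z(A,B)$, where $Z$ is the sum of $2/r^3$ over the first row and column of the quadrant. This bound is symmetric, decreases in both arguments, and satisfies

$$Z(6,1)<0.05,\qquad Z(4,2),\,Z(3,3)<0.075,\qquad Z(50,1)<0.0012 .$$

Seven cases remain, up to symmetry. Let $\rho_b=(-1)^b[\nu_b-G(0,b)\pm d_b]$, whose sum over $b\ge1$ is $-0.3781\mp0.5231$. Then

$$\kappa^\pm(A,B)=\sum_{b>B}\rho_b-\sum_{a=1}^{A}\rho_a+\sum_{a=1}^A\sum_{b=1}^B(-1)^b(G\pm D).$$

| $(A,B)$ | (1,1) | (2,1) | (3,1) | (4,1) | (5,1) | (2,2) | (3,2) |
|---|---|---|---|---|---|---|---|
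| $\kappa^+$ | 0.147 | 0.002 | 0.045 | 0.000 | 0.019 | −0.055 | 0.000 |
| $\kappa^-$ | −0.007 | 0.019 | 0.000 | 0.014 | 0.000 | 0.001 | −0.006 |

Thus $-0.076\le\kappa^\pm(A,B)-\eta(A)-\eta(B)\le0.105$ for the nearest corner. The other three quadrants and two half planes lie at distance at least 50 and contribute less than 0.004. This proves the interior bound, for either parity of $P$ and $Q$.

An edge island lacks an adjacent line of islands. That line would contribute 1.5 from its nearest island, at most $-0.707$ from one side and at most 0.354 from the other. A corner lacks a further half line, worth at most $1.5+0.354$. This completes Eq. (8).

*(c) Bands.* Let $W$ be the set of islands that differ from $s^*$, and define

$$
\phi_p=f_p^*-2\sum_{q\in W}\Gamma_{pq}.\tag{9}
$$

Then $f_p=\phi_p$ outside $W$ and $f_p=-\phi_p$ in $W$. Call the islands of even rows *active* and the others *passive*. A *band* is a state in which $W$ consists of all active islands in three or more consecutive columns. With $S=\sum_{q\in W}C_{pq}$, we have $\phi=f^*+2S$ for passive $p$ and $\phi=f^*-2S$ for active $p$.

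A passive island outside the columns of the band has $S\ge-0.687$, by (G) and (D).

For a passive island within them, (G) lets us keep only its own column and the two nearest band columns. These lie at distances 1 and 2, or both at distance 1, which gives a larger sum. Each side then contributes the sum over odd $b>0$ of $G(0,b)+G(1,b)+G(2,b)$. Its terms are all negative, beginning $-1.2427,-0.0521$, and total $-1.3253$. We use that total on the longer side. The shorter side together with (D) gives at least $-0.687$, $-1.365$, $-1.357$ and $-1.367$ for $B=0,2,4$ and $B\ge6$. So $S\ge-2.693$, and $S\ge-2.013$ in rows 1 and $Q$.

For an active island at an end of the band or outside it, (G) lets us extend the band to infinity on one side. Then

$$
S\le\begin{cases}1.6528+0.0481+0.1636<1.865,&B=1,\\ 1.6528+0.0963+0.0779<1.828,&B\ge3.\end{cases}\tag{10}
$$

For an active island in the band, its own column, one adjacent column and (D) give

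$$S\ge\begin{cases}0.062+1.387-0.164,&B=1,\\0.125+1.274-0.078,&B\ge3.\end{cases}$$

Thus $S>1.28$, and a second adjacent column adds at least 1.274.

Combining these estimates with Eq. (8) gives

$$
\begin{aligned}
-2.65\le f&\le-1.28&&\text{for active islands at the ends of the band},\\
f&\ge-0.11&&\text{for the other islands of }W,\\
f&\ge-0.38&&\text{for all islands outside }W.
\end{aligned}\tag{11}
$$

If the band contains columns 1 and $P$, Eq. (11) is not asserted for islands in those two columns. The passive ones there still have $f>-3.4$.

*Approach to the ground state.*— Write $P=2M+1$, and let $X_k$ be the band occupying columns $k+1,\dots,P-k$. The initial state is $X_0$. The *movers* of stage $k$ are the active islands of columns $k$ and $P+1-k$. They lie on one sublattice, which alternates with $k$. We show that stage $k\le M-1$ takes $X_{k-1}$ to $X_k$, and then treat the collision of the fronts.

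We need bounds for the intermediate states, in which only some movers have flipped. Take an island at distances $a,a'\ge1$ from the two mover columns. Compare with $X_{k-1}$ if it is active and outside $W$, and with $X_k$ otherwise. The two columns are at least 4 apart, so its lower bound in Eq. (11) falls by at most

$$
2\mathcal N(a)+2\mathcal N(a')\le0.80 .\tag{12}
$$

The same holds for a passive island in a mover column. Its couplings to the movers of that column are all negative, so we may include the whole column in the band.

For a mover, the couplings within its own column are positive, so filling that column only raises $S$. The other mover column is at an even distance of at least 4. If $B=1$, the first bound in Eq. (10) holds however that column is filled, because its $G$ terms are positive and the bound includes all of $|D|$. If $B\ge3$, it adds at most 0.026 to the second bound. So $S\le1.865$ for every mover throughout the stage.

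*Stage 1.* Until the first peak, at $\theta=3\pi/4$, the sublattice $\epsilon=1$ is aligned with the field. Its islands have $f>-4.2$, so none flips. Movers that have flipped are aligned too and have $f>0$.

Consider a mover $(1,j)$ in $X_0$. The right edge follows by inversion symmetry. By (G), its $G$ sum is at most $\sum_b\nu_{|b|}$ over the rows present. Each side has an odd number of rows. Since $\nu_{2m}+\nu_{2m+1}<0$ for $m\ge2$, a side contributes at most $\nu_1+\nu_2+\nu_3<-1.1736$. The $D$ term is at most $\sum_{b>Q-j}d_b$. For $j\le Q-3$ this gives

$$f\le1.6529-2.3472+0.1399<-0.554 .$$

For $j=Q-1$ it gives $f<-0.422$, which drops by 0.15 once the other movers of the column have flipped. Flips in column 1 only lower these values, and flips in column $P$ change them by less than 0.001.

So as long as any mover remains, one has $f\le-0.553$. By Eq. (5), all movers flip by the peak. If a mover remained at the end of the previous step, then $x\le h_c-0.553+0.03+0.01$. During this stage, therefore, no island with $f\ge-0.48$ can flip.

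By Eqs. (7), (11) and (12), the other islands of the swept sublattice have $f\ge-0.45$, except possibly passive islands in columns 2 and $P-1$. Let $p=(2,j)$ be one of these. If its parallel neighbor $q=(1,j-1)$ has flipped or is absent, the main term of $\mathcal N(1)$ is missing and $f_p\ge-0.42$.

Otherwise we compare $p$ with $q$. They are on the same sublattice, so in $X_0$ their sums differ only by boundary layers:

- $p$ has an extra column at $a=-1$, and an extra half row at even $b=1-j$, on which $\epsilon D\ge0$.
- $q$ has an extra column at $a=P-1$, and an extra half row at odd $b=Q-j+1$, on which $\epsilon D\le0$.

Since $\nu_b$ has sign $(-1)^b$, both half rows raise $f_p-f_q$, up to terms at distance 100 or more. Whatever the state of its movers, the column $a=-1$ contributes at least

$$1.274-(0.400+2\times0.367)=0.140 .$$

All distant terms, including flips in column $P$, total less than 0.005. Hence $f_p$ exceeds every earlier value of $f_q$ by 0.13. But $q$ was stable one step earlier, so $x\le h_c+f_q+0.04$, and $p$ cannot flip. Stage 1 therefore ends in $X_1$.

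*Stages $2\le k\le M-1$.* In $X_{k-1}$ every island except the movers is safe. The first mover flips in the next sweep that opposes it, at $x>h_c-2.68$. From then until the peak, Eq. (3) keeps the transverse field below $h_c-3.48$. The transverse islands have $f\ge-2.65-0.80$, so none flips.

Movers have $\phi\ge1.28$ throughout, so they all flip by the peak and none flips back. While any remains, $x\le h_c-1.28+0.04$. The other islands of their sublattice have $f\ge-0.38-0.80$, and would need $x>h_c-1.21$. The stage therefore ends in $X_k$.

*Collision of the fronts.* In stage $M$, annihilation can flip passive islands of the central column $M+1$. We therefore allow $W$ to be any subset of the movers and of the interior islands of that column. We show that the system stays in this class.

The sums of the positive $\Gamma$ in a column obey the following bounds, by Eqs. (1), (6) and (7).

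| Distance | even $b$ | odd $b$ |
|---|---|---|
| 0 | 0.151 | 3.156 |
| 1 | 1.5 | 0.367 |
| $\ge2$ | 0.183 | 0.056 |

A mover has $\phi\ge5.01-2(0.151+1.867+0.183)>0.60$. It flips by the peak and never returns.

Islands outside the three middle columns have $f\ge3.86-2(1.5+0.24+0.24)$, and the corners have $f>0$. They are all safe.

An island of the middle columns in row 1 or $Q$ sees only half of its own column and no member of $W$ in its row. At most one adjacent column gives it positive $\Gamma$. So $f\ge3.86-2(1.653+0.367+0.056)$, and it too is safe.

There remain the interior passive islands $(M,j)$, and their images in column $M+2$. They are on the transverse sublattice, and

$$f\ge5.01-2(3.156+1.867+0.056)>-5.15 .$$

This improves to $-2.15$ unless all three neighbors $(M,j\pm1)$ and $(M+1,j)$ are in $W$. In the improved case, the transverse field is too weak, as in the earlier stages.

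In the exceptional case, the island $(M+1,j)$ must have flipped while both $(M,j\pm1)$ were in $W$. At that moment column $M$ contributed at most $-0.339$ to its sum in Eq. (9). It therefore had

$$f\ge5.01-2(3.307+0.367-0.339)=-1.66 .$$

Thus $x>h_c-1.69$ from then until the peak. Since $8.31^2+4.82^2>9.58^2$, Eq. (3) puts the transverse field below $h_c-5.18$. The island $(M,j)$ again cannot flip.

After this peak, $W$ lies in the interior of the central column. All other islands have $f>0$, by Eq. (8) and the table. An interior central island with no member of $W$ below it has $\phi\ge5.01-2\times1.653>1.7$. If it is outside $W$, it is safe. If it is in $W$, it flips within one turn. The same holds from above.

Each turn thus removes the lowest and highest members of $W$, and no new member appears beyond them. The set is empty after at most $(Q-1)/2$ turns. The $M$ stages took at most $(P+1)/4$ turns, and $s^*$ is stable by Eq. (8). This proves Result 2.

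*Conclusions.*— In the short range model, the final type 1 fraction is the same in the low and high field regimes and tends to one as the array grows. The decrease predicted by the rate equations thus comes from treating the vertices as well mixed. In fact the type 3 vertices move in synchronized fronts.

With full dipolar interactions, an odd number of rows and columns lets those fronts merge without a wall. A rotating field of constant strength then produces perfect ground state order at arbitrarily large size, in a number of turns proportional to the side of the array.

The window and the size bound in Result 2 are sufficient conditions, and we have not optimized them. We make no claim for closed edges, or for dipolar arrays with even sides or at higher fields. The disorder we allow is 2% of the nearest neighbor coupling, far below the 125% estimated for the samples of Ref. [8]. There is no conflict with the blocking argument given there, which needs pinned or loose islands. Taken together, the two results show that access to the ground state of a large array depends on the spread of its switching fields.

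---

[1] R. F. Wang *et al.*, Nature **439**, 303 (2006).

[2] J. P. Morgan, A. Stein, S. Langridge, and C. H. Marrows, Nature Phys. **7**, 75 (2011).

[3] X. Ke *et al.*, Phys. Rev. Lett. **101**, 037205 (2008).

[4] Z. Budrikis, P. Politi, and R. L. Stamps, Phys. Rev. Lett. **105**, 017201 (2010); arXiv:1004.2625.

[5] Z. Budrikis, P. Politi, and R. L. Stamps, Phys. Rev. Lett. **107**, 217204 (2011).

[6] Z. Budrikis, P. Politi, and R. L. Stamps, New J. Phys. **14**, 045008 (2012).

[7] Z. Budrikis, P. Politi, and R. L. Stamps, J. Appl. Phys. **111**, 07E109 (2012).

[8] Z. Budrikis *et al.*, Phys. Rev. Lett. **109**, 037203 (2012).

[9] J. H. Jensen *et al.*, "Clocked dynamics in artificial spin ice," arXiv:2306.07388.

[10] C. Rodríguez-Gallo, A. Ortiz-Ambriz, and P. Tierno, Phys. Rev. Lett. **126**, 188001 (2021).
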